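\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\Tot}{Tot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
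\numberwithin{equation}{section}

\begin{document}
\title{Local Operators of 4d $\mathcal N=2$ Gauge Theories\\
From the Cobar Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Niu's theorem that the derived endomorphisms of
the identity line, in the category of equivariant coherent sheaves on the
Braverman--Finkelberg--Nakajima space, are computed by the BRST complex of
the corresponding 4d $\mathcal N=2$ gauge theory. Distributions supported
at the identity provide a canonical resolution of the identity line, and
antisymmetrization carries the Koszul complex of the moment map into the
resulting cobar complex. Neither step involves a choice of coordinates, so
both are automatically equivariant. The argument treats all reductive
groups and all matter representations at once, and it also computes the
local operators at junctions of Wilson lines.
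\end{abstract}

\tableofcontents

\section{Background}\label{sec:background}

A complex reductive group $G$ and a finite-dimensional representation $V$
determine a 4d $\mathcal N=2$ gauge theory with hypermultiplets in
$V\oplus V^*$. Kapustin's twist of this theory \cite{Kap} is topological
in two real directions and holomorphic in the other two. Write
$\CO=\C[\![z]\!]$ and $\CK=\C(\!(z)\!)$. The local operators of the twisted
theory have two descriptions.
\begin{itemize}
\item Following Oh--Yagi \cite{OY} and Butson \cite{But}, they form the
BRST cohomology $\pi_0\mathcal V_{G,V}$ of a classical $\beta\gamma$--$bc$
system. Its graded Euler character is the Schur index \cite{GRRY}.
\item Following Cautis--Williams \cite{CW1,CW2}, line operators are
$G(\CO)$-equivariant coherent sheaves on the derived version of the
Braverman--Finkelberg--Nakajima (BFN) space \cite{BFN},
\begin{equation}\label{eq:BFN}
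\CR=\CR_{G,V}=\bigl(G(\CK)\times_{G(\CO)}V(\CO)\bigr)\times_{V(\CK)}V(\CO).
\end{equation}
Local operators are then the derived endomorphisms of the identity line
$\one$, which is the structure sheaf of the diagonal copy of $V(\CO)$.
\end{itemize}
That the two descriptions agree is the main theorem of Niu
\cite[Theorems 4.13 and 4.14]{Niu}. Recently Khan \cite{Khan} combined it
with a computation in Lie algebra cohomology to determine the self-Ext
groups of $\one$ for pure $SL_2$ and $PGL_2$. Sheaves on the formal
neighborhood of the identity are studied further by Abedin--Niu \cite{AN}.

The only earlier proof that we know of is the one in \cite{Niu}. It begins
with $V=0$, compares several enriched Hom functors, passes to a formal
completion using \cite{GR1}, and replaces a formal group by its Lie algebra
using \cite{GR2}. Matter is then added through a chain of base changes and
a projective system of resolutions carrying four differentials. The
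underlying difficulty is that a Koszul resolution of $\one$ needs
coordinates on the affine Grassmannian, while the computation has to
respect $G(\CO)$. In general $G(\CO)$ acts nonlinearly in every system of
coordinates; see the remark in Section \ref{sec:conclusion}.

Our proof uses a resolution that needs no coordinates. The distributions on
$\CR$ supported along $V(\CO)$ form a DG coalgebra $C$ over $\C[V(\CO)]$.
Its cobar complex computes the endomorphisms of $\one$ before gauge
invariance is imposed. The antisymmetric tensors in the primitive elements
of $C$ form a subcomplex, and this subcomplex is the Koszul complex of the
moment map. Coordinates enter only when we check that its inclusion is a
quasi-isomorphism, and for that check the group action can be forgotten.
Beyond the definition of the category and the basic geometry of the affine
Grassmannian, we use only standard homological algebra and the Artin--Rees
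and Poincar\'e lemmas.

The individual tools are classical. The cobar construction is due to Adams
\cite{Adams}, and the injectivity of the module of distributions to Matlis
\cite{Matlis}. Antisymmetrization goes back to Cartan--Eilenberg \cite{CE}
and Hochschild--Kostant--Rosenberg (HKR) \cite{HKR}, and the comparison of
group and Lie algebra cohomology to Hochschild \cite{Hoch}. We prove the
forms of these results that we need. The closest geometric precedent is the
theorem of Arinkin--C\u ald\u araru \cite{AC} (see also \cite{ACH}), which
implies that a split embedding of smooth varieties has formal derived
self-intersection. Naturality is also used to obtain an equivariant HKR
theorem in \cite{eqHKR}. We take the embedding of $\CR$ in
$\Gr_G\times V(\CO)$ from \cite{CW2}. What is new here is the observation
that these tools apply directly to $\CR$ and give the whole theorem.

Section \ref{sec:geometry} describes the coalgebra $C$, and Section
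\ref{sec:BRST} recalls the BRST complex. Section \ref{sec:computation}
proves the main result, Theorem \ref{thm:main}. Section \ref{sec:Wilson}
records its extension to Wilson lines.

\medskip
\noindent\textbf{Conventions.} Unmarked tensor products are over $\C$,
representations are algebraic, and duals of spaces of power series are
continuous duals. $\Sym$ denotes the free graded-commutative algebra. We
write $\Hom$ for the ordinary Hom complex of DG modules and $\RHom$ for the
derived one. Throughout,
\[
H=G(\CO)\rtimes\C^*,\qquad B=\C[V(\CO)].
\]
Here $\C^*$ is the double cover of loop rotation, and we call its weights,
divided by two, \emph{spins}. The vector $z^kx\in\fg(\CK)$ has spin $-k$,
and $z^kv\in V(\CK)$ has spin $-k-\frac12$. The shift by $\frac12$ is made
to match the physics, and the proof is the same without it.

\section{The Affine Grassmannian and the BFN Space Near the Identity}
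\label{sec:geometry}

\subsection{Distributions on the Affine Grassmannian}

Let $\Gr_G=G(\CK)/G(\CO)$, with base point $e$. We use the following
standard facts \cite{Zhu}. The space $\Gr_G$ is an increasing union of
$H$-stable projective schemes $X_n\ni e$, which may be singular or
non-reduced. Its tangent space at $e$ is the $H$-module
$\fg(\CK)/\fg(\CO)$. Finally, if $L^{<0}G(R)$ is the kernel of
$G(R[z^{-1}])\to G(R)$, $z^{-1}\mapsto0$, then $g\mapsto ge$ is an open
embedding $L^{<0}G\to\Gr_G$.

Let $\fm\subset\sO_{X_n}$ be the ideal of $e$, and let
$\C_e=\sO_{X_n}/\fm$. The distributions at $e$ are
\begin{equation}
D_n=\varinjlim_k\,(\sO_{X_n}/\fm^k)^*,\qquad D=\bigcup_nD_n .
\end{equation}
These are coalgebras, and $D_n$ is also a quasi-coherent sheaf on $X_n$
supported at $e$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] For every vector space $F$,
\[
F=\Hom_{X_n}(\C_e,D_n\otimes F)\xrightarrow{\ \sim\ }
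\RHom_{X_n}(\C_e,D_n\otimes F).
\]
\item[(b)] Ignoring the action of $H$, the coalgebra $D$ is isomorphic to
$\Sym(\fg(\CK)/\fg(\CO))$ with primitive generators.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may compute over the Noetherian local ring $S=\sO_{X_n,e}$. For a
finitely generated $S$-module $N$,
\[
\Hom_S(N,D_n\otimes F)=\varinjlim_k\,(N/\fm^kN)^*\otimes F .
\]
This is exact in $N$ by the Artin--Rees lemma. Apply it to a resolution of
$\C_e$ by finitely generated free modules.

(b) The coalgebra $D$ is the colimit of $R^*$ over all pointed maps
$\Spec R\to\Gr_G$, where $R$ is a finite-dimensional local algebra. Such a
map is an element of $L^{<0}G(R)$ that is trivial modulo the maximal ideal
$\fm_R$. Since $\fm_R$ is nilpotent, this element is $\exp(x)$ for a unique
$x\in z^{-1}\fg[z^{-1}]\otimes\fm_R$. So $D$ is also the coalgebra of
distributions at the origin of the vector space
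$z^{-1}\fg[z^{-1}]\cong\fg(\CK)/\fg(\CO)$.
\end{proof}

\subsection{The BFN Space as a Zero Locus}

Choose positive integers $N_1<N_2<\cdots$ such that
$gV(\CO)\subset z^{-N_n}V(\CO)$ for all points $[g]$ of $X_n$, with values
in any ring. Restricting \eqref{eq:BFN} to $X_n$ and replacing $V(\CK)$ by
$z^{-N_n}V(\CO)$ gives a DG scheme $\CR_n$. The DG ind-scheme structure of
the BFN space is $\CR=\varinjlim\CR_n$, as in \cite[Section 2.2]{Niu}.

The map $[g,w]\mapsto([g],gw)$ identifies
$G(\CK)\times_{G(\CO)}V(\CO)$, over $X_n$, with a sub-bundle of
$X_n\times z^{-N_n}V(\CO)$. The quotient is the $H$-equivariant vector
bundle $\CQ_n$ of finite rank with fibers $z^{-N_n}V(\CO)/gV(\CO)$. Resolve
the sub-bundle by its Koszul complex, and restrict to $X_n\times V(\CO)$.
This presents $\CR_n$ as the derived zero locus in $X_n\times V(\CO)$ of the
section
\begin{equation}\label{eq:section}
s_n([g],v)=v \bmod gV(\CO)
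\end{equation}
of $\CQ_n$. In other words, $\CR_n$ is the relative spectrum over $X_n$ of
the $H$-equivariant sheaf of DG algebras
\begin{equation}
\CA_n=\Sym_{\sO_{X_n}}(\CQ_n^*[1])\otimes B,
\end{equation}
whose differential is contraction with $s_n$. The embeddings
$\CR_n\to\CR_{n+1}$ come from the inclusions
$\CQ_n\subset\CQ_{n+1}|_{X_n}$.

The section $s_n$ vanishes on $e\times V(\CO)$, so there is an equivariant
map of DG $B$-algebras
\[
\eta:\CA_n\longrightarrow\C_e\otimes B .
\]
It defines the diagonal embedding $i:V(\CO)\to\CR_n$. The identity line
$\one=i_*\sO_{V(\CO)}$ is therefore the DG $\CA_n$-module $\C_e\otimes B$.

\subsection{Distributions on the BFN Space}

Each $\CA_n/\fm^k\CA_n$ is a DG $B$-algebra, free of finite rank over $B$.
Dualizing gives $H$-equivariant DG coalgebras over $B$,
\begin{equation}
C_n=\varinjlim_k\,\Hom_B(\CA_n/\fm^k\CA_n,B),\qquad C=\bigcup_nC_n ,
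\end{equation}
concentrated in degrees $\geq0$. The counit is $\epsilon(c)=c(1)$, and
$\eta\in C_n$ is a group-like cycle. Like $D_n$, the coalgebra $C_n$ is also
a sheaf supported at $e$, namely an equivariant quasi-coherent DG
$\CA_n$-module. Let
\[
P=\{c\in C:\ \Delta c=c\otimes\eta+\eta\otimes c\}
\]
be the subcomplex of primitive elements. It is stable under $H$.

For $x\in\fg(\CK)$, the linear map $v\mapsto xv \bmod V(\CO)$ on $V(\CO)$
involves finitely many coefficients of $v$, and it vanishes if
$x\in\fg(\CO)$. We obtain an $H$-equivariant map
\begin{equation}\label{eq:mu}
\mu:\fg(\CK)/\fg(\CO)\longrightarrow B\otimes V(\CK)/V(\CO),\qquad
\mu(x)(v)=xv \bmod V(\CO).
\end{equation}

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(a)] Ignoring the differential and the action of $H$, there is an
isomorphism of graded $B$-coalgebras $C\cong B\otimes\Sym(E)$, where
$E=\fg(\CK)/\fg(\CO)\oplus(V(\CK)/V(\CO))[-1]$. It identifies $P$ with
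$B\otimes E$.
\item[(b)] As an $H$-equivariant complex of $B$-modules, $P$ is isomorphic
to
\[
B\otimes\fg(\CK)/\fg(\CO)\xrightarrow{\ \mu\ }B\otimes V(\CK)/V(\CO),
\]
placed in degrees $0$ and $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $W_n=z^{-1}V\oplus\dots\oplus z^{-N_n}V$. The natural map
$W_n\otimes\sO_{X_n}\to\CQ_n$ is an isomorphism at $e$, and hence near $e$.
Therefore $C_n\cong B\otimes D_n\otimes\Sym(W_n[-1])$, compatibly with $n$.
Take the union and apply Lemma \ref{lem:D}(b). In characteristic zero the
primitive elements of $\Sym(E)$ are exactly $E$.

(b) Let $J=\ker\eta$. An element of $C_n$ is primitive if and only if it
vanishes on $B\cdot1$ and on $J^2$. So the primitive elements of $C_n$ form
the $B$-dual of
\[
J/J^2=B\otimes\bigl(\fm/\fm^2\oplus\CQ_n^*|_e[1]\bigr).
\]
This dual is the complex $B\otimes T_eX_n\to B\otimes\CQ_n|_e$ whose
differential is, up to sign, the derivative of $s_n$ along $X_n$ at $e$. The
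identification is canonical, and thus equivariant. As $n$ grows, $T_eX_n$
exhausts $\fg(\CK)/\fg(\CO)$ and $\CQ_n|_e$ exhausts $V(\CK)/V(\CO)$. For
$g=1+tx$ with $t^2=0$ we have
\[
v=gv-txv\equiv-txv \pmod{gV(\CO)},
\]
so the derivative of \eqref{eq:section} is $-\mu$. The sign can be removed
by multiplying the term of degree $1$ by $-1$.
\end{proof}

\section{The BRST Complex of $\mathcal V_{G,V}$}\label{sec:BRST}

Consider the complex of $H$-modules
\begin{equation}
\Kos=B\otimes\Sym\bigl((\fg(\CK)/\fg(\CO))[-1]\oplus(V(\CK)/V(\CO))[-2]\bigr).
\end{equation}
Its differential $d_\mu$ is the $B$-linear derivation that equals $\mu$ on
$\fg(\CK)/\fg(\CO)$ and zero on $V(\CK)/V(\CO)$. Lemma \ref{lem:C}(b) gives
an equivariant isomorphism of complexes
\begin{equation}\label{eq:KosP}
\Kos\cong\Sym_B(P[-1]).
\end{equation}

Put $\fu=z\fg(\CO)$. For a complex $M$ of $H$-modules, let
\begin{equation}
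\CE(M)=\bigl[\Sym(\fu^*[-1])\otimes M\bigr]^G ,
\end{equation}
with the Chevalley--Eilenberg differential $d_{\CE}$ of $\fu$ added to the
differential of $M$. This is a complex of $\C^*$-modules. The generators of
$\CE(\Kos)$, before taking invariants, are the following.
\begin{center}
\begin{tabular}{c|c|c|c|c}
generators & modes of & degree & ghost number & spins\\ \hline
$V(\CO)^*$ & $\gamma$ & $0$ & $0$ & $\frac12,\frac32,\dots$\\
$V(\CK)/V(\CO)$ & $\beta$ & $2$ & $0$ & $\frac12,\frac32,\dots$\\
$\fg(\CK)/\fg(\CO)$ & $b$ & $1$ & $-1$ & $1,2,\dots$\\
$\fu^*$ & $\partial c$ & $1$ & $1$ & $1,2,\dots$
\end{tabular}
\end{center}
Both $d_\mu$ and $d_{\CE}$ preserve the total number $r$ of factors $\beta$
and $b$. The ghost number equals the degree minus $2r$, so it is also a
cohomological grading on $\CE(\Kos)$.

The residue pairing identifies $\Sym(V(\CK)/V(\CO))$ with $\C[V^*(\CO)]$. It
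turns $\mu(x)$ into the function
$(v,\xi)\mapsto\operatorname{Res}\langle\xi,xv\rangle\,dz$, which is a
component of the moment map. Thus $\CE(\Kos)$, graded by ghost number, is
\begin{equation}\label{eq:BRST}
\Bigl[\C[V(\CO)]\otimes\C[V^*(\CO)]\otimes
\Lambda^\bullet\bigl(\fg(\CK)/\fg(\CO)\bigr)\otimes
\Lambda^\bullet(z\fg(\CO))^*\Bigr]^G,
\end{equation}
with the sum of the moment map and Chevalley--Eilenberg differentials. This
is the BRST complex in which constant gauge transformations are imposed
strictly. Its cohomology is the space denoted $\pi_0\mathcal V_{G,V}$ in
\cite[Section 3]{Niu}.

\section{Computing the Space of Local Operators}\label{sec:computation}

After recalling what is to be computed, we proceed in three steps.
\begin{itemize}
\item Resolve $\one$ by distributions. This reduces the problem to the
derived invariants of the cobar complex of $C$.
\item Replace the cobar complex by its subcomplex $\Kos$.
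\item Compute the derived invariants by Chevalley--Eilenberg cochains.
\end{itemize}

\subsection{The Category and Its Hom Spaces}

We use the category $\Coh(H\backslash\CR)$ of \cite[Section 4.1]{Niu}, which
is built on \cite{Raskin}. It is obtained by flat descent, as a full
subcategory of the totalization of the categories
\[
\Coh(\CR\times H^p)=\varinjlim_n\Coh(\CR_n\times H^p),\qquad p\geq0,
\]
along the face maps of the action groupoid. Each $\Coh(\CR_n\times H^p)$ is
a full subcategory of the derived category of quasi-coherent sheaves. Since
$H$ is affine, the definition says that
\begin{equation}\label{eq:Hom}
\RHom_{H\backslash\CR}(\mathcal F,\mathcal G)=
\Tot_p\ \varinjlim_n\
\RHom_{\CR_n}\bigl(\mathcal F,\mathcal G\otimes\C[H^p]\bigr).
\end{equation}
The complexes on the right are uniformly bounded below. Taking the colimit
outside the totalization, as in \cite{CW2}, therefore gives the same answer.

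The object to be computed is $\End^{\mathbb B\C^*}(\one)$. This is the
complex of $\C^*$-modules whose isotypic component for a character $\chi$ is
$\RHom_{H\backslash\CR}(\one,\one\otimes\chi^{-1})$.

For a bounded below complex $M$ of $H$-modules, we write $R\Gamma(H,M)$ for
its derived invariants. They are computed by the standard cochain complex
$\Tot_p(M\otimes\C[H^p])$ \cite[Chapter I.4]{Jantzen}.

\subsection{The Cobar Resolution}

In this subsection and the next, tensor powers of $\bar C_n$, $\bar C$ and
$P$ are taken over $B$. Put $\bar C_n=\ker\epsilon$ and
$\bar c=c-\epsilon(c)\eta$, and abbreviate the coproduct as
$\Delta c=c'\otimes c''$. Define chain maps
$\partial:C_n\otimes_B\bar C_n^{\otimes p}\to
C_n\otimes_B\bar C_n^{\otimes(p+1)}$ by the usual cobar formula
\begin{equation}\label{eq:cobar}
\begin{aligned}
\partial(c_0\otimes\dots\otimes c_p)={}&
c_0'\otimes\overline{c_0''}\otimes c_1\otimes\dots\otimes c_p\\
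&+\sum_{j=1}^p(-1)^j\,c_0\otimes\dots\otimes\overline{c_j'}\otimes
\overline{c_j''}\otimes\dots\otimes c_p .
\end{aligned}
\end{equation}
Let $\CA_n$ act on the first factor. By coassociativity, $\partial$ is
$\CA_n$-linear and squares to zero. We obtain a first-quadrant double
complex, whose total complex $I_n$ is an equivariant quasi-coherent DG
$\CA_n$-module.

The map $\one\to I_n$, $b\mapsto b\eta$, is a quasi-isomorphism. Indeed, put
\[
h(c_0\otimes\dots\otimes c_p)=\epsilon(c_0)\,c_1\otimes\dots\otimes c_p
\quad(p>0),\qquad h(c_0)=0 .
\]
Then $h\partial+\partial h$ is the identity for $p>0$, and it is
$c\mapsto\bar c$ for $p=0$.

The annihilator of $\ker\eta$ in $C_n$ is $B\eta$, and the first term of
\eqref{eq:cobar} vanishes when $c_0=\eta$. Hence
\begin{equation}\label{eq:Omega}
\Hom_{\CA_n}(\one,I_n)=\Omega_n:=\bigoplus_{p\geq0}\bar C_n^{\otimes p}[-p]
\end{equation}
is the cobar complex of $C_n$. The union $\Omega=\bigcup_n\Omega_n$ is the
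cobar complex of $C$.

\begin{lemma}\label{lem:acyclic}
For every vector space $F$, the natural map
\[
\Omega_n\otimes F=\Hom_{\CA_n}(\one,I_n\otimes F)\longrightarrow
\RHom_{\CR_n}(\one,I_n\otimes F)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Call a DG $\CA_n$-module $\mathcal G$ \emph{adapted} if
$\Hom_{\CA_n}(\one,\mathcal G)\to\RHom_{\CR_n}(\one,\mathcal G)$ is a
quasi-isomorphism. We first show that $C_n\otimes_BM$ is adapted for every
$B$-module $M$. The algebra $\CA_n$ is a bounded complex of vector bundles
of finite rank on $X_n\times V(\CO)$, and
\[
C_n\otimes_BM=\mathcal Hom_{\sO_{X_n}\otimes B}(\CA_n,\,D_n\otimes M)
\]
is the module coinduced from $D_n\otimes M$. The adjunctions for
coinduction and for extension of scalars give
\[
\RHom_{\CR_n}(\one,C_n\otimes_BM)
=\RHom_{X_n\times V(\CO)}(\C_e\otimes B,D_n\otimes M)
=\RHom_{X_n}(\C_e,D_n\otimes M).
\]
The same adjunctions hold for $\Hom$. So $C_n\otimes_BM$ is adapted by Lemma
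\ref{lem:D}(a).

Now filter $I_n\otimes F$ by the DG submodules
$\mathcal G_m=C_n\otimes_B\Omega_n^{\geq m}\otimes F$, where
$\Omega_n^{\geq m}$ is the part of total degree at least $m$. The filtration
splits if we ignore the differential, and its successive quotients are
shifts of modules $C_n\otimes_BM$. The cone of the map $\Hom\to\RHom$ is
therefore the same for $\mathcal G_0=I_n\otimes F$ as for every
$\mathcal G_m$. But $\mathcal G_m$ lies in degrees $\geq m$ and $\one$ lies
in degree $0$, so this cone has no cohomology below degree $m-1$. As $m$ is
arbitrary, the cone is acyclic.
\end{proof}

\begin{proposition}\label{prop:cobar}
For every finite-dimensional $H$-module $M$,
\[
\RHom_{H\backslash\CR}(\one,\one\otimes M)\simeq R\Gamma(H,\Omega\otimes M).
\]
\end{proposition}

\begin{proof}
Take $F=M\otimes\C[H^p]$ in Lemma \ref{lem:acyclic}. We get
quasi-isomorphisms
\[
\Omega_n\otimes M\otimes\C[H^p]\longrightarrow
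\RHom_{\CR_n}\bigl(\one,I_n\otimes M\otimes\C[H^p]\bigr)\longleftarrow
\RHom_{\CR_n}\bigl(\one,\one\otimes M\otimes\C[H^p]\bigr).
\]
They are natural in $p$ and $n$. Indeed, the resolutions $\one\to I_n$ are
equivariant and compatible with $I_n\subset I_{n+1}$. Moreover, the
structure maps in \eqref{eq:Hom} come from flat pullbacks and from
pushforwards along closed embeddings, and these are exact functors on DG
modules. Now apply $\Tot_p\varinjlim_n$. On the right we obtain
\eqref{eq:Hom}. On the left we obtain the standard cochain complex of $H$
with coefficients in $\Omega\otimes M$.
\end{proof}

\subsection{Antisymmetrization}

For a graded vector space or $B$-module $E$, we regard $\Lambda^pE$ as the
antisymmetric tensors in $E^{\otimes p}$, with the Koszul sign rule. In
characteristic zero there is a natural isomorphism
$(\Lambda^pE)[-p]\cong\Sym^p(E[-1])$.

\begin{lemma}\label{lem:HKR}
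Let $E$ be a graded vector space, and let $\bar S$ be the kernel of the
counit of the coalgebra $\Sym(E)$. The inclusion
$(\Lambda^\bullet E,0)\to(\bar S^{\otimes\bullet},\partial)$ into the cobar
complex is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that $E$ is
finite-dimensional. Let $\bar A$ be the augmentation ideal of
$A=\Sym(E^*)$. In each polynomial degree, the cobar complex is dual to the
bar complex $\bar A^{\otimes\bullet}$. The inclusion is dual to the map
$\pi:\bar A^{\otimes p}\to\Lambda^pE^*$ that takes linear parts and then
antisymmetrizes.

Consider $A\otimes\Lambda^\bullet E^*$ inside the bar resolution
$A\otimes\bar A^{\otimes\bullet}$ of $\C$. Since $A$ is graded-commutative,
the terms of the bar differential that multiply two adjacent factors
$\bar A$ vanish on it. The remaining term is the Koszul differential. Thus
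the Koszul resolution of $\C$ is a subcomplex of the bar resolution. Both
are free resolutions, so applying $\C\otimes_A-$ gives a quasi-isomorphism
$\Lambda^\bullet E^*\to\bar A^{\otimes\bullet}$. The map $\pi$ is left
inverse to it, and hence is a quasi-isomorphism too.
\end{proof}

\begin{proposition}\label{prop:HKR}
There is an $H$-equivariant quasi-isomorphism $\Kos\to\Omega$.
\end{proposition}

\begin{proof}
The cobar differential $\partial$ kills tensor products of primitive
elements, and $P$ is an $H$-stable subcomplex of $\bar C=\ker\epsilon$.
Hence
\[
\Lambda^\bullet P\subset\bar C^{\otimes\bullet}
\]
is an equivariant inclusion of first-quadrant double complexes. By
\eqref{eq:KosP}, it gives a map $\Kos\to\Omega$ on total complexes.

It suffices to check that the inclusion is a quasi-isomorphism for
$\partial$ alone, in each internal degree. This check involves neither the
action of $H$ nor the differential of $C$. By Lemma \ref{lem:C}(a), once we
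ignore these the inclusion is that of Lemma \ref{lem:HKR}, tensored with
$B$.
\end{proof}

\subsection{Invariants of the Gauge Group}

\begin{lemma}\label{lem:CE}
For every bounded below complex $M$ of $H$-modules,
$R\Gamma(H,M)\simeq\CE(M)^{\C^*}$.
\end{lemma}

\begin{proof}
Write $H=U\rtimes L$, where $U=\ker(G(\CO)\to G)$ and $L=G\times\C^*$. The
exponential identifies $H/L\cong U$ with the affine space
$\fu=\Spec\Sym(\fu^*)$. By the Poincar\'e lemma for polynomial forms, its de
Rham complex $\mathrm{dR}^\bullet$ is an $H$-equivariant resolution of $\C$.
So $M\to\mathrm{dR}^\bullet\otimes M$ is a quasi-isomorphism.

The $H$-module $\mathrm{dR}^p\otimes M^q$ is induced from the $L$-module
$\Lambda^p\fu^*\otimes M^q$. Every $L$-module is injective because $L$ is
reductive, and induction preserves injectives because it is right adjoint to
restriction. Hence
$R\Gamma(H,M)\simeq(\mathrm{dR}^\bullet\otimes M)^H$. The $U$-invariant
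$M$-valued forms on $U$ are the Chevalley--Eilenberg cochains
$\Sym(\fu^*[-1])\otimes M$. Taking $L$-invariants gives $\CE(M)^{\C^*}$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{theorem}[{Niu \cite[Theorems 4.13 and 4.14]{Niu}}]\label{thm:main}
Let $G$ be a complex reductive group and $V$ a finite-dimensional
representation. As a DG $\C^*$-module, $\End^{\mathbb B\C^*}(\one)$ is
quasi-isomorphic to
\[
\Bigl[\C[V(\CO)]\otimes\Sym\bigl((V(\CK)/V(\CO))[-2]\bigr)\otimes
\Sym\bigl((\fg(\CK)/\fg(\CO)\oplus(z\fg(\CO))^*)[-1]\bigr)\Bigr]^G
\]
with differential $d_{\CE}+d_\mu$. When $V(\CK)/V(\CO)$ is moved to degree
$0$ and $\fg(\CK)/\fg(\CO)$ to degree $-1$, the cohomology of this complex
is $\pi_0\mathcal V_{G,V}$.
\end{theorem}

\begin{proof}
Let $M$ be a finite-dimensional $H$-module. Proposition \ref{prop:cobar},
Proposition \ref{prop:HKR} and Lemma \ref{lem:CE} give, in this order,
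\begin{equation}\label{eq:chain}
\RHom_{H\backslash\CR}(\one,\one\otimes M)\simeq R\Gamma(H,\Omega\otimes M)
\simeq R\Gamma(H,\Kos\otimes M)\simeq\CE(\Kos\otimes M)^{\C^*}.
\end{equation}
Letting $M$ run over the characters of $\C^*$ shows that
$\End^{\mathbb B\C^*}(\one)\simeq\CE(\Kos)$, which is the stated complex.
Its regrading is \eqref{eq:BRST}.
\end{proof}

Pure gauge theory is the case $V=0$. Since we never passed to reduced
schemes, groups with a positive-dimensional center need no separate
treatment.

\medskip
\noindent\textbf{Remark.} All generators in Section \ref{sec:BRST} have
positive spin, so the complex is finite-dimensional in each spin. Let $G$ be
connected, with maximal torus $T$ and Weyl group $W$. By Weyl's integration
formula the graded Euler character is
\[
\frac1{|W|}\oint_T\frac{ds}{2\pi is}\prod_\alpha(1-s^\alpha)\,
\frac{(q;q)_\infty^{2\dim T}\prod_\alpha(qs^\alpha;q)_\infty^2}
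{\prod_\lambda(q^{1/2}s^\lambda;q)_\infty},
\]
where $\alpha$ runs over the roots and $\lambda$ over the weights of
$V\oplus V^*$. This is the Schur index. The formula in \cite{Niu} uses the
opposite sign for $q^{1/2}$.

\medskip
\noindent\textbf{Remark.} The isomorphism of Lemma \ref{lem:D}(b) cannot in
general be made $H$-equivariant. Let $\fg$ be simple, and let $x_a$ be an
orthonormal basis for the Killing form. As a $\fg(\CO)$-module, $D$ is the
vacuum module $U(\fg(\CK))\otimes_{U(\fg(\CO))}\C$. In both $D$ and
$\Sym(\fg(\CK)/\fg(\CO))$, the $G$-invariants of spin $2$ are spanned by
$\sigma=\sum_a(z^{-1}x_a)^2$. For $0\neq y\in\fg$, the element $zy$ kills
$\sigma$ in the symmetric algebra, whereas in $D$
\[
zy\cdot\sigma=z^{-1}\sum_a[[y,x_a],x_a]=z^{-1}y\neq0 .
\]
Obstructions of this kind are studied in \cite{CCT}. It follows that the
linear model for the action on the formal neighborhood of $e$, used in
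\cite[Sections 4.3.4 and 4.5]{Niu}, cannot be taken literally. Proposition
\ref{prop:HKR} shows why the answer is nevertheless the one that this model
predicts: only the action on the primitive elements matters.

\section{The Insertion of Wilson Lines}\label{sec:Wilson}

A finite-dimensional representation $M$ of $H$, for instance one that
factors through $G$, defines a Wilson line $\one\otimes M$. We define
$\Hom^{\mathbb B\C^*}$ between two lines weight by weight, as we did for
$\End^{\mathbb B\C^*}(\one)$.

\begin{corollary}
For finite-dimensional $H$-modules $M_1$ and $M_2$, there is a
quasi-isomorphism of DG $\C^*$-modules
\[
\Hom^{\mathbb B\C^*}(\one\otimes M_1,\one\otimes M_2)\simeq
\CE(\Kos\otimes M_1^*\otimes M_2).
\]
\end{corollary}

\begin{proof}
Move $M_1$ to the second argument by duality, and apply \eqref{eq:chain} to
$M=M_1^*\otimes M_2\otimes\chi^{-1}$ for each character $\chi$ of $\C^*$.
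\end{proof}

We do not treat the 't Hooft lines of \cite[Section 5]{Niu}. Our argument
uses the equivariant projection of $\CR$ onto the support $V(\CO)$ of the
line, and a nontrivial orbit in $\Gr_G$ does not come with such a
projection.

\begin{thebibliography}{99}

\bibitem{AN} R. Abedin and W. Niu,
\emph{Yangian for cotangent Lie algebras and spectral $R$-matrices},
arXiv:2405.19906.

\bibitem{Adams} J. F. Adams, \emph{On the cobar construction},
Proc. Nat. Acad. Sci. USA 42 (1956).

\bibitem{AC} D. Arinkin and A. C\u ald\u araru,
\emph{When is the self-intersection of a subvariety a fibration?},
Adv. Math. 231 (2012).

\bibitem{ACH} D. Arinkin, A. C\u ald\u araru and M. Hablicsek,
\emph{Formality of derived intersections and the orbifold HKR isomorphism},
arXiv:1412.5233.

\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of
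3-dimensional $\mathcal N=4$ gauge theories, II},
Adv. Theor. Math. Phys. 22 (2018).

\bibitem{But} D. Butson,
\emph{Equivariant localization in factorization homology and applications
in mathematical physics II: gauge theory applications}, preprint (2020).

\bibitem{CCT} D. Calaque, A. C\u ald\u araru and J. Tu,
\emph{PBW for an inclusion of Lie algebras}, arXiv:1010.0985.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra},
Princeton University Press, 1956.

\bibitem{CW1} S. Cautis and H. Williams,
\emph{Cluster theory of the coherent Satake category},
J. Amer. Math. Soc. 32 (2019).

\bibitem{CW2} S. Cautis and H. Williams,
\emph{Canonical bases for Coulomb branches of 4d $\mathcal N=2$ gauge
theories}, arXiv:2306.03023.

\bibitem{GRRY} A. Gadde, L. Rastelli, S. Razamat and W. Yan,
\emph{Gauge theories and Macdonald polynomials},
Comm. Math. Phys. 319 (2013).

\bibitem{GR1} D. Gaitsgory and N. Rozenblyum, \emph{DG indschemes},
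Contemp. Math. 610 (2014).

\bibitem{GR2} D. Gaitsgory and N. Rozenblyum,
\emph{A Study in Derived Algebraic Geometry, Volume II}, AMS, 2017.

\bibitem{Hoch} G. Hochschild, \emph{Cohomology of algebraic linear groups},
Illinois J. Math. 5 (1961).

\bibitem{HKR} G. Hochschild, B. Kostant and A. Rosenberg,
\emph{Differential forms on regular affine algebras},
Trans. Amer. Math. Soc. 102 (1962).

\bibitem{Jantzen} J. C. Jantzen,
\emph{Representations of Algebraic Groups}, 2nd ed., AMS, 2003.

\bibitem{Kap} A. Kapustin,
\emph{Holomorphic reduction of $N=2$ gauge theories, Wilson--'t Hooft
operators, and S-duality}, arXiv:hep-th/0612119.

\bibitem{Khan} A. Z. Khan,
\emph{Lie algebra cohomology and Seiberg--Witten theory}, arXiv:2611.29713.

\bibitem{Matlis} E. Matlis, \emph{Injective modules over Noetherian rings},
Pacific J. Math. 8 (1958).

\bibitem{Niu} W. Niu,
\emph{Local operators of 4d $\mathcal N=2$ gauge theories from the affine
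Grassmannian}, arXiv:2112.12164.

\bibitem{OY} J. Oh and J. Yagi,
\emph{Poisson vertex algebras in supersymmetric field theories},
Lett. Math. Phys. 110 (2020).

\bibitem{Raskin} S. Raskin,
\emph{Homological methods in semi-infinite contexts}, arXiv:2002.01395.

\bibitem{eqHKR}
\emph{Twisted equivariant HKR theorem and the small quantum group},
arXiv:2612.21171.

\bibitem{Zhu} X. Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake
equivalence}, arXiv:1603.05593.

\end{thebibliography}

\end{document}
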